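\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Ellipses Percolation by Counting Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Teixeira and Ungaretti determined the phase diagram of a Poisson collection of
ellipses in the plane with unit width and length tail of order $r^{-\alpha}$. We
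give a short, self-contained proof of their three theorems. The double phase
transition, at $\alpha=1$ and $\alpha=2$, is obtained with no renormalization.
The area in which one ellipse can be placed so as to hit another is at most a
constant times the product of their lengths. For $\alpha>2$ and low intensity, a
geometric series therefore bounds the mean diameter of a covered cluster, and
this makes the vacant set percolate. For $\alpha=2$, one elementary induction in
the manner of Gou\'er\'e gives the uniform bounds on box crossings and the absence
of covered percolation. It replaces fractal percolation, stochastic domination
and decay of correlations.

\vspace{0.5cm}\noindent {\it Math. Subject Classification:} 60K35, 82B43, 60G55.
\end{abstract}

\section{Introduction}

Continuum percolation studies the connectivity of a union of random shapes placed
at the points of a Poisson process, and of its complement; see \cite{MR}. When
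the shapes are large with appreciable probability, distant regions are dependent,
and the standard way to find a subcritical phase is a multiscale argument.

The ellipses model of Teixeira and Ungaretti \cite{TU}, which grew out of the
Poisson cylinders of Tykesson and Windisch \cite{TW}, is of this kind. Its centers
form a Poisson process of intensity $u>0$ in $\RR^2$. Each center carries an
independent, uniformly oriented ellipse with semi-axes $1$ and $R$. The law $\rho$
of $R$ is supported on $[1,\infty)$ and satisfies
\begin{equation}
\label{eq:tail}
c_0^{-1}r^{-\alpha}\le \rho[r,\infty)\le c_0r^{-\alpha}\qquad(r\ge1)
\end{equation}
for some $\alpha,c_0>0$. The union of the ellipses is the covered set $\cE$, and
$\cV=\RR^2\setminus\cE$ is the vacant set. A set \emph{percolates} if it has an
unbounded connected component.

We give new proofs of the three theorems of \cite{TU}. The first concerns the
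vacant set.

\begin{teo}
\label{teo:vacant}
The following hold almost surely.
\begin{enumerate}[1.]
\item For $0<\alpha\le1$ and any $u>0$, the set $\cV$ is empty.
\item For $1<\alpha<2$ and any $u>0$, the set $\cV$ is nonempty and does not percolate.
\item For $\alpha>2$ there is $\bar u_c(\rho)\in(0,\infty)$ such that $\cV$
percolates when $u<\bar u_c$ and does not when $u>\bar u_c$.
\end{enumerate}
\end{teo}

The second is its counterpart for the covered set.

\begin{teo}
\label{teo:covered}
The following hold almost surely.
\begin{enumerate}[1.]
\item For $0<\alpha\le1$ and any $u>0$, the set $\cE$ is the whole plane.
\item For $1<\alpha<2$ and any $u>0$, the set $\cE$ percolates.
\item For $\alpha>2$ there is $u_c(\rho)\in(0,\infty)$ such that $\cE$
percolates when $u>u_c$ and does not when $u<u_c$.
\end{enumerate}
\end{teo}

The third treats the borderline exponent.

\begin{teo}
\label{teo:two}
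Let $\alpha=2$. There is $\bar u=\bar u(c_0)>0$ with the following properties.
For $u\in(0,\bar u)$ and $k>0$ there is $\delta=\delta(c_0,u,k)>0$ such that
\begin{equation}
\label{eq:box}
\delta\le\PP\bigl[\,[0,kl]\times[0,l]\text{ has a vacant horizontal crossing}\,\bigr]
\le1-\delta\qquad\text{for all }l>0.
\end{equation}
For $u\in(0,\bar u)$, almost surely neither $\cV$ nor $\cE$ percolates.
\end{teo}

The difficulty lies in the low intensity statements for $\alpha\ge2$. For
$\alpha>2$, the proof in \cite{TU} replaces each ellipse by its circumscribed
disc, imports the multiscale estimates of Gou\'er\'e \cite{G08}, and runs a further
induction on scales to treat $\cV$. Vacant percolation for discs was later proved
under a second moment assumption by Penrose \cite{P} and by Ahlberg, Tassion and
Teixeira \cite{ATT}, again through multiscale arguments. For $\alpha=2$, the proof
in \cite{TU} couples the model with fractal percolation \cite{CCD} by means of the
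domination theorem of \cite{LSS}. It then uses a decoupling inequality and a
Borel--Cantelli lemma for dependent events. Fractal percolation is also the tool
used for the related scale-invariant soups; see \cite{NW,TU26}.

Our argument for $\alpha>2$ starts from the observation that passing to discs
discards the useful geometry. Discs of radii $R$ and $R'$ meet for a set of
relative positions of area $\pi(R+R')^2$. For ellipses this area is at most
$33RR'$. Since this bound is a product, the expected number of chains of
overlapping ellipses factorizes. If each chain is weighted by the length of its
last ellipse, every step costs the same factor $33u\,\EE[R^2]$. The resulting
geometric series bounds the \emph{mean diameter} of a covered cluster, and a
finite mean diameter is enough to make $\cV$ percolate. For discs the mean
diameter is infinite unless $\EE[R^3]<\infty$ \cite{G08}, so this route is closed
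to them when $2<\alpha\le3$. We also obtain explicit bounds:
\begin{equation}
\label{eq:explicit}
\frac1{33\,\EE[R^2]}\le u_c,\ \bar u_c\le 9\qquad(\alpha>2).
\end{equation}

Counting chains is an old way to rule out \emph{covered} percolation. It goes back
to the branching comparison of Hall \cite{H}; see Broman \cite{B} for sticks, and
R\'ath and Rokob \cite{RR} for a lattice analogue and its relation to ellipses. The
closest work is that of Gracar, Korfhage and M\"orters \cite{GKM}, who count paths
of elongated convex grains and recover the subcritical phase of $\cE$ for
$\alpha>2$. The product form of the excluded area of sticks is classical
\cite{BAAW}. Our contribution in this regime is to use the weighted count to control
diameters, and through them the vacant set.

For $\alpha=2$ the series diverges, and we use an induction which is due to
Gou\'er\'e \cite{G08,G09} in the case of discs; see Jacob \cite{J} for the same
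principle in random connection models. Gou\'er\'e's theorems do not apply here,
because the circumscribed discs cover the plane. His induction, however, only
needs that a disc is unlikely to be hit by a grain larger than itself, and this
remains true for ellipses. We give the whole argument in Lemma~\ref{lema:annulus}.
The easy regime $\alpha<2$ follows the ideas of \cite{TU,TW}, namely crossings by
a single ellipse and nested boxes, with shorter computations. The convexity
argument for total covering is a form of the one in \cite{GKM}. No result of the
works cited so far in this discussion is assumed.

Section~\ref{sec:model} fixes notation and lists the four textbook facts that we
use. Section~\ref{sec:simple} contains two area computations.
Sections~\ref{sec:covering} and~\ref{sec:critical} prove
Theorems~\ref{teo:vacant} and~\ref{teo:covered}, and Section~\ref{sec:two} proves
Theorem~\ref{teo:two}.

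\section{The Model and Standard Tools}
\label{sec:model}

Let $S=\RR^2\times[1,\infty)\times(-\pi/2,\pi/2]$, and let $\xi$ be a Poisson
process on $S$ with intensity $\mu=u\lambda\otimes\rho\otimes\nu$, where $\lambda$
is Lebesgue measure and $\nu$ is the uniform law. We identify $(z,R,V)\in S$ with
the closed solid ellipse $E$ with center $z$, semi-axes $R(E)=R$ and $1$, and
major axis in direction $V$. The major axis is a segment of length $2R$. The
ellipse contains this segment and lies within distance $1$ of it, and
$B(z,1)\subset E\subset B(z,R)$. The law of $\xi$ is invariant under rigid motions.

\vspace{2mm}
\noindent\textbf{Notation:} $B(x,r)$ is the closed disc, and $B(r)=B(0,r)$. Inside
an expectation, $R$ has law $\rho$. By \eqref{eq:tail}, $\EE[R^t]<\infty$ if and
only if $t<\alpha$. A path is \emph{covered} if it lies in $\cE$ and \emph{vacant}
if it lies in $\cV$. A horizontal crossing of a closed box is a path in the box
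joining its left and right sides. Vertical crossings are defined likewise.

\vspace{2mm}
We use the following standard facts.
\begin{enumerate}[(F1)]
\item \emph{Mecke formula} \cite[Chapter 4]{LP}. For measurable $f\ge0$ on $S^n$,
the sum of $f(E_1,\dots,E_n)$ over $n$-tuples of distinct points of $\xi$ has mean
$\int f\,d\mu^n$.
\item \emph{Harris--FKG inequality} \cite[Chapter 20]{LP}. If the events $A$ and
$A'$ are both increasing in $\xi$, or both decreasing, then
$\PP[A\cap A']\ge\PP[A]\PP[A']$.
\item \emph{Zero-one law} \cite[Chapter 2]{MR}. Translation invariant events have
probability $0$ or $1$. (Approximate the event by one that depends on the ellipses
centered in a bounded set. The latter is independent of its distant translates.)
\item \emph{Planar duality.} A horizontal and a vertical crossing of a box always
intersect. If finitely many ellipses meet a box, then it has either a vacant
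horizontal crossing or a covered vertical crossing. The same holds with the
directions exchanged.
\end{enumerate}

\section{Two Estimates on Single Ellipses}
\label{sec:simple}

\subsection{Hitting an ellipse or a disc}

\begin{lema}
\label{lema:hit}
For every $F\in S$ and all $a,r>0$,
\begin{align}
\int R(E)\,\ind{E\cap F\ne\varnothing}\,\mu(dE)&\le 33u\,\EE[R^2]\,R(F),
\label{eq:kernel}\\
\mu\{E:\ R(E)\ge r,\ E\cap B(a)\ne\varnothing\}&\le 8u(a+1)\,\EE[(R+a)\ind{R\ge r}].
\label{eq:disc}
\end{align}
\end{lema}

\begin{proof}
Fix the direction of $E$ and the value $R=R(E)$, and put $R'=R(F)$. If $E$ meets
$F$, their major axes are within distance $2$ of each other. The center of $E$
then lies within distance $2$ of a fixed, possibly degenerate, parallelogram with
sides $2R$ and $2R'$. As $R,R'\ge1$, this region has area at most
\[
4RR'+8(R+R')+4\pi\le33RR'.
\]
If $E$ meets $B(a)$, its center lies within distance $a+1$ of a fixed segment of
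length $2R$. This region has area
\[
4R(a+1)+\pi(a+1)^2\le8(a+1)(R+a).
\]
Integrating over $R$ and the direction gives both bounds.
\end{proof}

When $\alpha>1$, taking $r=1$ in \eqref{eq:disc} shows that almost surely every
bounded set meets only finitely many ellipses. Hence (F4) applies, $\cV$ is open,
and the components of $\cE$ and of $\cV$ are path connected.

\subsection{Crossing a box}

\begin{lema}
\label{lema:cross}
For $w,h>0$, the box $[0,w]\times[0,h]$ has a covered horizontal crossing with
probability at least
\[
1-\exp\bigl[-c\,u\max\{1,w+h\}^{2-\alpha}\bigr],
\]
where $c>0$ depends only on $c_0$ and $w/h$. By rotation, a bound of the same form
holds for vertical crossings.
\end{lema}

\begin{proof}
Suppose $w+h\ge1$. Consider the ellipses with center in $[0,w]\times[h/4,3h/4]$,
with $|\tan V|\le h/(4w)$ and with $R\ge w+h$. The major axis of each of them
contains a horizontal crossing. Their $\mu$-measure is at least
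\[
u\cdot\frac{wh}2\cdot\frac2\pi\arctan\Bigl(\frac h{4w}\Bigr)\cdot c_0^{-1}(w+h)^{-\alpha}
\ge c\,u\,(w+h)^{2-\alpha}.
\]
If $w+h<1$, every ellipse centered within distance $1/2$ of the center of the box
covers the box. These ellipses have $\mu$-measure $u\pi/4$.
\end{proof}

\section{Phase Transition at \texorpdfstring{$\alpha=1$}{alpha = 1}}
\label{sec:covering}

\begin{prop}
\label{prop:covering}
Almost surely, $\cE=\RR^2$ if $\alpha\le1$, and $\cV\ne\varnothing$ if $\alpha>1$.
\end{prop}

\begin{proof}
An ellipse $E$ centered at the origin is convex and contains $B(1)$, so
$\frac12E+B(\frac12)\subset E$. Thus $z+E$ contains $B(x,\frac12)$ whenever
$z\in x-\frac12E$, a set of area $\pi R(E)/4$. If $\alpha\le1$, then
$\EE[R]=\infty$, so the ellipses containing $B(x,\frac12)$ have infinite
$\mu$-measure. Almost surely, $B(x,\frac12)$ is then covered for all $x\in\QQ^2$.

If $\alpha>1$, then $\PP[0\in\cV]=\exp(-u\pi\EE[R])>0$, and (F3) applies.
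\end{proof}

\section{Phase Transition at \texorpdfstring{$\alpha=2$}{alpha = 2}}
\label{sec:critical}

From now on $\alpha>1$. Let $Q_n=[0,2^{n+1}]\times[0,2^n]$ for odd $n$ and
$Q_n=[0,2^n]\times[0,2^{n+1}]$ for even $n$. A crossing of $Q_{n+1}$ in the long
direction contains a crossing of $Q_n$ in the short direction, so it meets every
long crossing of $Q_n$. Therefore
\begin{equation}
\label{eq:nested}
\text{a set containing a long crossing of $Q_n$ for all large $n$ percolates.}
\end{equation}

\subsection{Heavy tails}

\begin{prop}
\label{prop:heavy}
Let $u>0$. If $1<\alpha<2$, then almost surely $\cE$ percolates. If
$1<\alpha\le2$, then almost surely $\cV$ does not percolate.
\end{prop}

\begin{proof}
Let $\alpha<2$. By Lemma~\ref{lema:cross}, $Q_n$ has no covered long crossing with
probability at most $\exp[-cu2^{n(2-\alpha)}]$. This is summable, so the
Borel--Cantelli lemma and \eqref{eq:nested} give the first claim.

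Let $\alpha\le2$. The frame $[-3l,3l]^2\setminus(-l,l)^2$ is the union of four
boxes with sides $6l$ and $2l$. By Lemma~\ref{lema:cross} and (F2), all four have
covered long crossings with probability at least some $p>0$ that does not depend on
$l$. A path from $(-l,l)^2$ to the outside of $[-3l,3l]^2$ crosses one of the four
boxes in the short direction, so on this event it is not vacant. Hence an unbounded
component of $\cV$ meets $(-l,l)^2$ with probability at most $1-p$. Letting
$l\to\infty$ gives $\PP[\cV\text{ percolates}]\le1-p$, and (F3) applies.
\end{proof}

Propositions~\ref{prop:covering} and~\ref{prop:heavy} prove parts 1 and 2 of
Theorems~\ref{teo:vacant} and~\ref{teo:covered}.

\subsection{Counting chains when \texorpdfstring{$\alpha>2$}{alpha > 2}}

For $\cW\in\{\cE,\cV\}$, let $D(\cW)$ be the supremum of the diameters of the paths
in $\cW$ that start in $B(1)$, or $0$ if there are none.

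\begin{lema}
\label{lema:mean}
If $\EE[D(\cW)]<\infty$, then almost surely $\cW$ does not percolate and
$\RR^2\setminus\cW$ percolates.
\end{lema}

\begin{proof}
Almost surely no unbounded component of $\cW$ meets $B(1)$. The same holds for
countably many translates of $B(1)$ covering the plane, which gives the first claim.

If $\RR^2\setminus\cW$ contains no long crossing of $Q_n$, then by (F4) $\cW$
contains a short one. This path has diameter at least $2^n$ and starts in one of
$2^n$ unit discs covering a long side of $Q_n$. Since
\[
\sum_{n\ge1}2^n\,\PP[D(\cW)\ge2^n]\le2\,\EE[D(\cW)]<\infty,
\]
this happens for finitely many $n$ almost surely. Now use \eqref{eq:nested}.
\end{proof}

The next lemma is the main step.

\begin{lema}
\label{lema:chains}
If $\theta:=33u\,\EE[R^2]<1$, then $\EE[D(\cE)]\le2\theta/(1-\theta)$.
\end{lema}

\begin{proof}
Let $E_0=B(1)$, which is an ellipse with $R(E_0)=1$. A \emph{chain} is a sequence
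$E_1,\dots,E_n$ of distinct ellipses of $\xi$, with $n\ge1$, such that
$E_i\cap E_{i-1}\ne\varnothing$ for $1\le i\le n$. Let $M$ be the sum of $R(E_n)$
over all chains of all lengths. Apply (F1), and then use \eqref{eq:kernel} to
integrate out $E_n,E_{n-1},\dots,E_1$ in this order:
\[
\EE[M]=\sum_{n\ge1}\int R(E_n)\prod_{i=1}^n\ind{E_i\cap E_{i-1}\ne\varnothing}\,
\mu(dE_n)\cdots\mu(dE_1)\le\sum_{n\ge1}\theta^n .
\]

Take a covered path starting in $B(1)$. The ellipses that meet it form a finite
closed cover of a connected set, so their intersection graph is connected. Hence
each of them is the last ellipse of a chain, and the diameter of the path is at
most the sum of their diameters $2R(E)$. Thus $D(\cE)\le2M$.
\end{proof}

At high intensity we use the usual Peierls count.

\begin{lema}
\label{lema:peierls}
If $u\ge9$, then $\EE[D(\cV)]<\infty$.
\end{lema}

\begin{proof}
Tile the plane with closed squares of side $1/2$, with a corner at the origin. Call
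a square empty if it contains no center. Squares are empty independently with
probability $e^{-u/4}$, and a nonempty square is covered.

Consider the sequences of distinct empty squares in which consecutive squares touch
and the first one meets $B(1)$. Every square that meets a vacant path starting in
$B(1)$ ends such a sequence. Squares have diameter less than $1$, so $D(\cV)$ is at
most the number of these sequences. Its mean is at most
$36\sum_{n\ge1}8^{n-1}e^{-un/4}$, which is finite because $8e^{-9/4}<1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{teo:vacant}.3 and~\ref{teo:covered}.3]
Raising $u$ amounts to adding an independent collection of ellipses. So
$\PP[\cE\text{ percolates}]$ is nondecreasing in $u$ and $\PP[\cV\text{ percolates}]$
is nonincreasing. By (F3) both take only the values $0$ and $1$, so each has a
threshold in $[0,\infty]$.

As $\alpha>2$, we have $\EE[R^2]<\infty$. For $u<1/(33\,\EE[R^2])$,
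Lemmas~\ref{lema:mean} and~\ref{lema:chains} show that $\cV$ percolates and $\cE$
does not. For $u\ge9$, Lemmas~\ref{lema:mean} and~\ref{lema:peierls} show the
reverse. Hence both thresholds satisfy \eqref{eq:explicit}.
\end{proof}

\begin{remark}
A side comment in Section~5.3 of the arXiv version of \cite{TU} asserts that the
origin is joined to $\partial B(l)$ in $\cE$ with probability at least of order
$l^{2-\alpha}$. For $2<\alpha\le3$ this conflicts with Lemma~\ref{lema:chains}. The
event estimated there is that an ellipse centered outside $B(2l)$ meets $B(l)$, and
such an ellipse need not be connected to the origin. The theorems of \cite{TU} do
not depend on that comment.
\end{remark}

\section{Box Crossings for \texorpdfstring{$\alpha=2$}{alpha = 2}}
\label{sec:two}

Let $\alpha=2$. For $l>0$, let $H(l)$ be the event that some ellipse with $R>l$
meets $B(30l)$. Put $r=\max\{l,1\}$. By \eqref{eq:tail} we have
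$\EE[R\ind{R\ge r}]\le2c_0/r$, so \eqref{eq:disc} with $a=30r$ gives
\begin{equation}
\label{eq:long}
\PP[H(l)]\le8u\cdot31r\cdot31\,\EE[R\ind{R\ge r}]\le16000\,c_0u .
\end{equation}
Choose $\bar u=\bar u(c_0)>0$ so that the right-hand side is at most $10^{-6}$ for
$u<\bar u$.

\begin{lema}
\label{lema:annulus}
If $u<\bar u$, then for every $l>0$ a covered path joins $B(l)$ to $\partial B(3l)$
with probability at most $1/2$.
\end{lema}

\begin{proof}
Let $A(x,l)$ be the event that $B(x,l)$ is joined to $\partial B(x,3l)$ by a path
covered by ellipses with $R\le l$, and let $q(l)$ be its probability. The path can
be stopped when it first reaches $\partial B(x,3l)$, so $A(x,l)$ depends only on
the ellipses centered in $B(x,4l)$.

Cover each of the circles $\partial B(10l)$ and $\partial B(20l)$ by $100$ discs of
radius $l$ centered on that circle. Suppose that $A(0,10l)$ occurs and $H(l)$ does
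not. Then a path in $B(30l)$, covered by ellipses with $R\le l$, runs from $B(10l)$
to $\partial B(30l)$. It meets a disc $B(x,l)$ of the first cover and a disc
$B(y,l)$ of the second, and it ends outside $B(x,3l)\cup B(y,3l)$. So $A(x,l)$ and
$A(y,l)$ both occur. For each of the $10^4$ possible pairs we have $|x-y|\ge10l$,
so these two events are independent. By \eqref{eq:long},
\[
q(10l)\le10^4q(l)^2+10^{-6}.
\]
In particular, $q(l)\le10^{-5}$ implies $q(10l)\le10^{-5}$. For $l<1$ we have
$q(l)=0$, since no ellipse has $R<1$. Hence $q(l)\le10^{-5}$ for all $l>0$.

The event in the statement is contained in $A(0,l)\cup H(l)$, which has probability
at most $10^{-5}+10^{-6}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:two}]
Let $u<\bar u$. By (F4), the event in \eqref{eq:box} occurs exactly when the box has
no covered vertical crossing. By Lemma~\ref{lema:cross}, its probability is at most
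$e^{-cu}$, with $c=c(c_0,k)>0$.

For the lower bound, cover the bottom side of the box by $\lceil2k\rceil$ discs
$B(x_i,l/4)$ centered on that side. A covered vertical crossing joins some
$B(x_i,l/4)$ to $\partial B(x_i,3l/4)$. By Lemma~\ref{lema:annulus} and (F2), with
probability at least $2^{-\lceil2k\rceil}$ none of these connections is present.
This proves \eqref{eq:box} with $\delta=\min\{2^{-\lceil2k\rceil},1-e^{-cu}\}$.

By Lemma~\ref{lema:annulus}, an unbounded component of $\cE$ meets $B(l)$ with
probability at most $1/2$. Letting $l\to\infty$ gives
$\PP[\cE\text{ percolates}]\le1/2$, so this probability is $0$ by (F3). Finally,
$\cV$ does not percolate by Proposition~\ref{prop:heavy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATT} D.~Ahlberg, V.~Tassion and A.~Teixeira.
Existence of an unbounded vacant set for subcritical continuum percolation.
\emph{Electron. Commun. Probab.} 23, 2018. arXiv:1706.03053.

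\bibitem{BAAW} I.~Balberg, C.~H.~Anderson, S.~Alexander and N.~Wagner.
Excluded volume and its relation to the onset of percolation.
\emph{Phys. Rev. B} 30:3933, 1984.

\bibitem{B} E.~I.~Broman.
Higher-dimensional stick percolation.
\emph{J. Stat. Phys.} 186:7, 2022.

\bibitem{CCD} J.~T.~Chayes, L.~Chayes and R.~Durrett.
Connectivity properties of Mandelbrot's percolation process.
\emph{Probab. Theory Related Fields} 77:307--324, 1988.

\bibitem{G08} J.-B.~Gou\'er\'e.
Subcritical regimes in the Poisson Boolean model of continuum percolation.
\emph{Ann. Probab.} 36:1209--1220, 2008.

\bibitem{G09} J.-B.~Gou\'er\'e.
Subcritical regimes in some models of continuum percolation.
\emph{Ann. Appl. Probab.} 19:1292--1318, 2009.

\bibitem{GKM} P.~Gracar, M.~Korfhage and P.~M\"orters.
Robustness in the Poisson Boolean model with convex grains.
arXiv:2410.13366.

\bibitem{H} P.~Hall.
On continuum percolation.
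\emph{Ann. Probab.} 13:1250--1266, 1985.

\bibitem{J} E.~Jacob.
Only long edges can erase the subcritical annulus-crossing phase of
weight-dependent random connection models. arXiv:2311.04023.

\bibitem{LP} G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LSS} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey.
Domination by product measures.
\emph{Ann. Probab.} 25:71--95, 1997.

\bibitem{MR} R.~Meester and R.~Roy.
\emph{Continuum Percolation}. Cambridge University Press, 1996.

\bibitem{NW} S.~Nacu and W.~Werner.
Random soups, carpets and fractal dimensions.
\emph{J. London Math. Soc.} 83:789--809, 2011.

\bibitem{P} M.~D.~Penrose.
Non-triviality of the vacancy phase transition for the Boolean model.
\emph{Electron. Commun. Probab.} 23, 2018. arXiv:1706.02197.

\bibitem{RR} B.~R\'ath and S.~Rokob.
Percolation of worms. arXiv:2107.03259.

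\bibitem{TU} A.~Teixeira and D.~Ungaretti.
Ellipses percolation.
\emph{J. Stat. Phys.} 168:369--393, 2017. arXiv:1605.07598.

\bibitem{TU26} A.~Teixeira and D.~Ungaretti.
H\"older continuity of interfaces for scale-invariant Poisson stick soup.
arXiv:2601.19546.

\bibitem{TW} J.~Tykesson and D.~Windisch.
Percolation in the vacant set of Poisson cylinders.
\emph{Probab. Theory Related Fields} 154:165--191, 2012.

\end{thebibliography}

\end{document}
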